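\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Non-embeddings of Abelian Varieties\\ via the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{Mathematics Subject Classification: 14C20, 14E25, 14K05.}}

\begin{abstract}
Iyer proved that, in dimension $g\geq 3$, no line bundle of type
$(1,\dots,1,d)$ with $d\leq 2g+2$ embeds an abelian variety. We deduce this
from the fact that a differential on a compact curve cannot have a simple pole
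as its only pole. The proof counts no torsion points, computes no degree and
has no cases. It applies to polarisations of every type.
\end{abstract}

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g$, carrying an ample line
bundle $L$. By the theorem of Lefschetz, $L^3$ embeds $A$. Whether $L$ itself
does is a finer question, studied mostly for the type $(1,\dots,1,d)$, where
$h^0(L)=d$. On a surface without elliptic curves, $d\geq5$ suffices
(Ramanan \cite{R}). In higher dimension, Debarre, Hulek and Spandaw
\cite[Corollary 25]{DHS} obtained

\begin{thm}\label{dhs}
If $g\geq3$ and $d>2^g$, then $L$ is very ample for a generic pair $(A,L)$ of
type $(1,\dots,1,d)$.
\end{thm}

In the other direction, there is the theorem of Barth \cite{B} and Van de Ven
\cite{V}.

\begin{thm}
For $g\geq3$, the space $\p^{2g}$ contains no abelian variety of dimension $g$.
\end{thm}

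This leaves $d=2g+2$ as the first possible value, and
\cite[Conjecture 4]{DHS} predicted generic very ampleness from that value on.
Iyer \cite[1.3]{I} refuted the prediction by proving the following statement
for the type $(1,\dots,1,d)$. We give a simpler proof, in which the type plays
no role.

\begin{thm}\label{main}
On an abelian variety of dimension $g\geq3$, an ample line bundle $L$ with
$h^0(L)\leq 2g+2$ is never very ample.
\end{thm}

The only earlier proof known to us is Iyer's. It cuts the embedded variety
with a linear space fixed by the involution $i:a\mapsto -a$, and observes that
the section $Z$ must consist of reduced $2$-torsion points. We keep this idea.
Iyer then compares the degree $d\cdot g!$ with the number of even $2$-torsion
points of $L$. That comparison uses the theorems of B\'ezout and Riemann--Roch
and the enumerative formulas for symmetric line bundles in
\cite[4.6.6, 4.7.7, Exercise 4.12]{BL}. It has four cases and ends with two
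numerical inequalities.

We replace all of this by a residue. The set $Z$ is a hyperplane section of a
smooth curve $C\subset A$, and $K_C(2Z)\simeq L^{g+1}|_C$. On the other hand,
sections of $L^4$ have arbitrary $1$-jets at the $2$-torsion points. Once
$g+1\geq4$, we can therefore write down a differential on $C$ whose only pole
is simple.

For $g\geq 3$, the same argument removes the hypothesis
$\deg\phi(A)>2^{2g}$ from Iyer's second theorem \cite[1.4]{I}.

\begin{thm}\label{second}
Let $g\geq3$, and let $V$ be a vector space with a linear involution, whose
eigenspaces are $V_+$ and $V_-$. Let $\phi:A\to\p(V^*)$ be a morphism which is
equivariant for $i$ and this involution. If $\dim V_+\leq g$ or
$\dim V_-\leq g$, then $\phi$ is not an embedding. This applies in particular
when $\dim V=2g+2$ and $\dim V_+\neq\dim V_-$.
\end{thm}

\section{Proof of \ref{main}.}

Write $\mu:A\to A$ for multiplication by $2$. It is a finite \'etale covering,
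so its kernel $A_2$, which is the fixed scheme of $i$, is finite and reduced.
We use three textbook facts about an ample line bundle $L$ on $A$
(see \cite[\S\S 2.3, 2.5, 3.2, 8.5]{BL}).

\begin{enumerate}
\item[(a)] If $L$ is symmetric, that is $i^*L\simeq L$, then
$\mu^*L\simeq L^4$.
\item[(b)] For every $P\in\Pic^0(A)$, the bundle $L\otimes P$ is a translate
of $L$.
\item[(c)] Let $D$ be the diagonal matrix of the type of $L$. One can write
$A=\C^g/(\tau\Z^g+D\Z^g)$ in such a way that the theta series
\[
\theta_k(z)=\sum_{n\in k+\Z^g}
e^{\pi\sqrt{-1}\,({}^t n\,\tau\, n+2\,{}^t n\, z)},
\qquad k\in D^{-1}\Z^g/\Z^g,
\]
form a basis of the sections of a translate of $L$.
\end{enumerate}

\begin{lemma}\label{jets}
If $L$ is symmetric and very ample, then the $1$-jets of a section of $L^4$
can be prescribed at all points of $A_2$ simultaneously. In other words, the
map
\[
H^0(A,L^4)\longrightarrow\bigoplus_{a\in A_2}L^4\otimes\cO_A/\m_a^2
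\]
is surjective.
\end{lemma}

\begin{proof}
Under the covering group $A_2$, the sheaf $\mu_*\cO_A$ splits into
eigensheaves. These are the line bundles $P\in\Pic^0(A)$ with
$P^2\simeq\cO_A$ (see \cite[\S\S 7, 15]{M}). By (a) and the projection
formula,
\[
E:=\mu_*(L^4)\simeq\bigoplus_P L\otimes P .
\]
Every summand is very ample, by (b). Hence
$H^0(A,E)\to E\otimes\cO_A/\m_0^2$ is surjective. Since $\mu$ is finite and
\'etale with $\mu^{-1}(0)=A_2$, this is the map in the statement.
\end{proof}

\begin{pro}\label{fixed}
Let $A\subset\p^N$ be an abelian variety of dimension $g\geq3$, and let
$\sigma$ be a projective transformation which restricts to $i$ on $A$. Then
$\sigma$ cannot fix pointwise a linear subspace $\Pi$ of codimension at
most~$g$.
\end{pro}

\begin{proof}
Suppose that it does. The bundle $L=\cO_A(1)$ is very ample, and it is
symmetric because $\sigma^*\cO(1)\simeq\cO(1)$.

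Let $Z$ be the scheme $A\cap\Pi$. It is non-empty, of dimension at least
$g-\operatorname{codim}\Pi$. As $\sigma$ is the identity on $\Pi$, the
involution $i$ is the identity on $Z$. So $Z$ is a subscheme of $A_2$, and is
finite and reduced. Thus $\Pi$ has codimension exactly $g$ and meets $A$
transversally.

Take a general linear space $\Pi'$ containing $\Pi$ as a hyperplane. It meets
$A$ transversally: along $Z$ because $\Pi$ does, and elsewhere by Bertini's
theorem. Hence $C=A\cap\Pi'$ is a smooth projective curve, cut out on $A$ by
$g-1$ hyperplanes, and $Z$ is a hyperplane section of $C$. Since $K_A$ is
trivial, adjunction gives $K_C\simeq L^{g-1}|_C$, and so
\[
K_C(2Z)\simeq L^{g+1}|_C .
\]

Fix $p\in Z$. By \ref{jets}, there is a section $t$ of $L^4$ whose restriction
to $C$ vanishes to order exactly $1$ at $p$, and to order at least $2$ at the
other points of $Z$. Choose a linear form $u$ with $u(p)\neq0$. As $g\geq3$,
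the product $tu^{g-3}$ is a regular section of $L^{g+1}$. Its restriction to
$C$, read as a section of $K_C(2Z)$, is a meromorphic differential with a
simple pole at $p$ and no other pole. This contradicts the residue theorem on
the component of $C$ through $p$.
\end{proof}

Now suppose that $L$, as in \ref{main}, is very ample. So are its translates,
and therefore the functions $\theta_k$ of (c) embed $A$ in a projective space,
with at most $2g+2$ coordinates $x_k$. Replacing $n$ by $-n$ in the series
gives $\theta_k(-z)=\theta_{-k}(z)$. Hence $i$ is induced by the permutation
$\sigma:x_k\mapsto x_{-k}$, which fixes pointwise the subspace
\[
\Pi=\{x_k=x_{-k}\ \text{ for all } k\}.
\]
There is one equation for each pair $\{k,-k\}$ with $k\neq-k$. The non-zero
indices number at most $2g+1$, so they form at most $g$ such pairs. This
contradicts \ref{fixed}, and \ref{main} is proved. \qed

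\section{Linear systems invariant under $i$}

\begin{proof}[Proof of \ref{second}]
Suppose that $\phi$ is an embedding, and let $\sigma$ be the involution of
$\p(V^*)$. Choose an eigenspace of $V$ of dimension at most $g$. Its
annihilator is an eigenspace in $V^*$. It therefore defines a linear subspace
of $\p(V^*)$, of codimension at most $g$, which $\sigma$ fixes pointwise.
This is excluded by \ref{fixed}.
\end{proof}

\begin{remark}
The hypothesis $g\geq3$ was used only to form $tu^{g-3}$. It is necessary: an
elliptic curve of degree $4$ and a generic abelian surface of type $(1,6)$
are embedded in $\p^{2g+1}$, with $g$ independent odd sections. For $g\leq2$
one still has $Z\subset A_2$, hence $\deg A=\deg Z\leq2^{2g}$; this is Iyer's
proof of \cite[1.4]{I}.

For $g=3$, the bounds in \ref{main} and \ref{second} are sharp. Indeed, by
\ref{dhs}, the theta functions of a generic threefold of type $(1,1,9)$ give
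an embedding, and its eigenspaces have dimensions $5$ and $4$.
\end{remark}

\noindent\emph{Acknowledgement}: The use of the section $Z=A\cap\Pi$ is due
to Iyer, who credits its transversality to M.~Gross \cite[2.1]{I}. The last
step of \ref{fixed} is a Cayley--Bacharach argument; for the classical
derivation of such statements from residues, see \cite[Chapter 5]{GH}. The
splitting in \ref{jets} is standard \cite{M}, and eigensheaves of a covering
were used to separate jets in \cite{BDS}. What is new here, as far as we know,
is the use of these two tools in place of the enumeration in \cite{I}.

\end{document}
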